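\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\frakb{\mathfrak{b}}
\newcommand\frakg{\mathfrak{g}}
\newcommand\frakn{\mathfrak{n}}
\newcommand\frakt{\mathfrak{t}}
\newcommand\fraku{\mathfrak{u}}
\newcommand\frakz{\mathfrak{z}}
\newcommand\OO{\mathcal{O}}
\newcommand\T{\mathcal{T}}
\newcommand\G{\mathcal{G}}
\newcommand\B{\mathcal{B}}
\newcommand\U{\mathcal{U}}
\newcommand\LL{\mathcal{L}}
\newcommand\Bbar{\overline{\B}}
\newcommand\Gbar{\overline{\G}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand\id{\mathrm{id}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\tDelta}{{\widetilde \Delta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
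\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Torsors over degenerating del Pezzo surfaces]
{Torsors over degenerating del Pezzo surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Consider a split family $S$ of del Pezzo surfaces over a discrete
  valuation ring that acquires $\mathbf{ADE}$-singularities in its
  special fiber, and the reductive group $G$ of the corresponding
  type. Derenthal and Hoffmann extended the $G$-torsor induced by the
  universal torsor from the generic fiber to $S$, and proved uniqueness
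  and infinitesimal rigidity of their extension in very good residue
  characteristic. We give a shorter and more elementary proof of their
  full theorem. It needs no fundamental cycles, no completions, and no
  rank computations for individual root systems.
\end{abstract}

\maketitle

\section{Introduction}

The configuration of the $27$ lines on a cubic surface is governed by
the root system $\mathbf E_6$, and the Picard lattice $\Lambda$ of any
split del Pezzo surface contains a root system that plays the same role
\cite{Manin}. When the surface degenerates to one with
$\mathbf{ADE}$-singularities, some roots become effective on the minimal
resolution \cite{Demazure}. They are the positive roots of a subsystem
$\Phi$, whose simple roots are the classes of the $(-2)$-curves. These
data determine a split reductive group $G$, a Borel subgroup $B$, and a
maximal torus $T$ with character group $\Lambda$.

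The torus $T$ is the structure group of the universal torsors of
Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Such a torsor is nontrivial on
each $(-2)$-curve, so it does not come from the singular surface.
Friedman and Morgan \cite[Theorem~3.1]{FM} found over $\CC$ that this can
be repaired by lifting it to a Borel subgroup and then passing to the
reductive group. Chen and Leung \cite{CL} treated other complex surfaces
with $\mathbf{ADE}$-singularities.

Derenthal and Hoffmann \cite{DH} proved a version for families in any
characteristic. Let $S$ be a split family of del Pezzo surfaces over a
discrete valuation ring $R$ with residue field $k$, whose generic fiber
is smooth and whose special fiber has at most
$\mathbf{ADE}$-singularities. Let $\phi: \tS \to S$ be its simultaneous
resolution, as in Section~\ref{sec:families}. Our purpose is to give a
simpler proof of their result:

\begin{thm}[Derenthal--Hoffmann]
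  Let $\T$ be a universal torsor over $\tS$.
  \begin{enumerate}
  \item[(i)] There is a lift of $\T$ to a $B$-torsor $\B$ such that
    $\G = \B \times^B G$ is the pullback of a $G$-torsor $\G'$ over $S$.
  \end{enumerate}
  Suppose that $k$ has very good characteristic for $\Phi$, and let
  $(\B,\G,\G')$ be any triple as in \textup{(i)}.
  \begin{enumerate}
  \item[(ii)] The three torsors are infinitesimally rigid:
    \begin{equation*}
      H^1(\tS,\ad(\B)) = H^1(\tS,\ad(\G)) = H^1(S,\ad(\G')) = 0.
    \end{equation*}
  \item[(iii)] For any other such triple $(\Bbar,\Gbar,\Gbar')$, some
    automorphism $\sigma$ of $G$ with $\sigma_{|T} = \id_T$ satisfies
    $\Bbar \cong \sigma_*\B$, $\Gbar \cong \sigma_*\G$ and
    $\Gbar' \cong \sigma_*\G'$.
  \end{enumerate}
\end{thm}

Part (iii) is the precise form of uniqueness in
\cite[Proposition~3.18]{DH}; Remark~\ref{rem:sigma} shows that $\sigma$
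cannot be omitted.

We keep the framework of \cite{FM,CL,DH}. Lifts of $\T$ are built and
compared one root height at a time, and descent is detected by one class
$c_\alpha$ for each simple root $\alpha$. We also take from \cite{DH} the
idea of comparing lifts by means of global unipotent automorphisms. The
four long steps of \cite{DH} are replaced as follows.
\begin{itemize}
\item Descent is proved in \cite{DH} by trivializing $\G$ on the
  fundamental cycle and all its thickenings, followed by Grothendieck's
  existence theorem and fpqc descent. We use the negativity of
  exceptional divisors and Nakayama's lemma to trivialize a vector
  bundle directly on a Zariski neighborhood
  (Proposition~\ref{prop:vector_descent}).
\item Rigidity is proved in \cite{DH} by computing connecting
  homomorphisms in bases adapted to the structure constants. We obtain
  it as uniqueness over the dual numbers, so that one short induction on
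  cocycles gives both statements (Proposition~\ref{prop:special}).
\item The hypothesis on the characteristic enters \cite[Lemma~3.8]{DH}
  through a computation of matrix ranks for every root system and every
  height. We replace it by an argument with Kostant's cyclic element
  (Lemma~\ref{lem:springer}).
\item The passage from $k$ to $R$ in \cite{DH} uses inverse systems of
  isomorphisms and the group of automorphisms of $\B$. We observe
  instead that a lift of $\T$ is determined by a single finite
  truncation (Lemma~\ref{lem:determinacy}).
\end{itemize}
No result of \cite{FM,CL,DH} is used in the proofs. Part (i) is proved in
Section~\ref{sec:lifts}, and parts (ii) and (iii) in
Section~\ref{sec:unique}.

We know of no earlier proof of the theorem other than that of \cite{DH}.
The proof of rigidity and uniqueness in \cite{FM} concerns a single
complex surface, and it relies on the theory of regular principal bundles
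over elliptic curves. For related questions over nonsplit surfaces, see
\cite{DH2}.

\section{Weak del Pezzo surfaces in families}\label{sec:families}

Let $\pi$ be a uniformizer of $R$, and $K$ its field of fractions. For an
$R$-algebra $A$, a subscript $A$ denotes base change. We omit
restrictions of sheaves from the notation for cohomology groups.

As in \cite[\S 2]{DH}, the family $\tS$ is of one of two kinds. Either it
is an iterated blow-up of $\PP^2_R$ in at most eight sections, in general
position over $K$ and in almost general position over $k$. Or it is a
$\PP^1$-bundle over $\PP^1_R$ with generic fiber $\PP^1 \times \PP^1$ and
special fiber $\PP^1 \times \PP^1$ or $\FF_2$. Thus $\tS$ is smooth and
projective over $R$, with rational fibers. Its anticanonical bundle
$\omega^{-1}$ is ample on $\tS_K$, and nef and big on $\tS_k$.
Restriction identifies $\Lambda := \Pic(\tS)$ with the Picard group of
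each geometric fiber, and the intersection form $(\cdot,\cdot)$ on
$\Lambda$ is unimodular. We write $L_\lambda$ for a line bundle of class
$\lambda \in \Lambda$.

For a vector bundle $E$ over $\tS$, the cohomology sequences of
multiplication by $\pi$ and by $\pi^m$, together with Nakayama's lemma,
give
\begin{equation}\label{eq:nakayama}
  \begin{split}
    H^i(\tS_k,E) = 0 \ &\Longrightarrow\ H^i(\tS,E) = 0\\
    &\Longrightarrow\ H^{i-1}(\tS,E) \to H^{i-1}(\tS_{R/\pi^m},E)
    \text{ is onto for all $m$.}
  \end{split}
\end{equation}
Since $H^1(\tS_k,\OO) = H^2(\tS_k,\OO) = 0$, we have in particular
$H^0(\tS_{R/\pi^m},\OO) = R/\pi^m$.

We recall some classical facts about $\tS_k$ from \cite{Demazure}. The
integral curves of anticanonical degree $0$ are the $(-2)$-curves, and
their intersection matrix is negative definite. Their classes form a base
$\Delta$ of a simply laced root system $\Phi \subset \Lambda$. Its set
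$\Phi^+$ of positive roots consists of the classes $\alpha$ with
$(\alpha,\alpha) = -2$ and $(\alpha,\omega) = 0$ that are effective on
$\tS_k$. For large $m$, the bundle $\omega^{-m}$ on $\tS_k$ is globally
generated and has no higher cohomology.

Each geometric $(-2)$-curve is alone in its linear system, so it is
defined over $k$. By unimodularity it carries a line bundle of degree
$1$, so it is isomorphic to $\PP^1_k$. For $\alpha \in \Phi^+$, let
$D_\alpha$ be the sum of $(-2)$-curves that has class $\alpha$.

By \eqref{eq:nakayama}, $\omega^{-m}$ is globally generated on $\tS$ for
large $m$. This gives the anticanonical contraction
\begin{equation*}
  \phi : \tS \to S := \Proj \bigoplus_{m \ge 0} H^0(\tS,\omega^{-m}).
\end{equation*}
As for any semiample line bundle, $\phi$ is projective with
$\phi_*\OO_\tS = \OO_S$. It contracts each connected component of the
union of the $(-2)$-curves to a point, and it is an isomorphism
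elsewhere.

\begin{lemma}\label{lem:cohomology}
  Let $\alpha \in \Phi^+$.
  \begin{enumerate}
  \item[(i)] We have $H^2(\tS_k,L_\alpha) = H^1(\tS_k,L_{-\alpha}) =
    H^1(\tS_K,L_\alpha) = 0$.
  \item[(ii)] If $\alpha \in \Delta$, then
    $H^1(\tS_k,L_\alpha) \to H^1(D_\alpha,L_\alpha) \cong k$ is
    bijective.
  \item[(iii)] Let $\theta$ be the highest root of the component of
    $\Phi$ containing $\alpha$. Then the inclusion
    $\OO(D_\alpha) \subset \OO(D_\theta)$ of sheaves on $\tS_k$ induces
    an isomorphism on $H^1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  On either fiber, $\omega \otimes L_{\mp\alpha}$ has negative
  anticanonical degree, so $H^2(L_{\pm\alpha}) = 0$ by Serre duality.
  Riemann--Roch then gives $h^1(L_{\pm\alpha}) = h^0(L_{\pm\alpha})$.
  This proves (i), since $-\alpha$ is not effective on $\tS_k$, and
  $\alpha$ is not effective on $\tS_K$.

  Part (ii) follows from
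  $0 \to \OO \to \OO(D_\alpha) \to \OO_{D_\alpha}(-2) \to 0$.

  If $\alpha \ne \theta$, then $\alpha+\beta$ is a root for some
  $\beta \in \Delta$. The quotient $\OO(D_{\alpha+\beta})/\OO(D_\alpha)$
  is a line bundle of degree $(\alpha+\beta,\beta) = -1$ on $D_\beta$, so
  it has no cohomology. Iterating this proves (iii).
\end{proof}

The next proof removes one component of a divisor at a time, in the
manner of Artin \cite{Artin}.

\begin{lemma}\label{lem:peel}
  Let $E$ be a vector bundle over $\tS$ that is trivial on every
  $(-2)$-curve. Let $W \ne 0$ be an effective divisor on $\tS_k$ whose
  components are $(-2)$-curves. Then $H^1(W,E) = 0$, and
  $H^0(W,E) \to H^0(D,E)$ is onto for some $(-2)$-curve $D \le W$.
\end{lemma}

\begin{proof}
  This is clear if $W$ is a $(-2)$-curve. Otherwise, as $(W,W) < 0$, we
  can choose a $(-2)$-curve $C \le W$ with $(W,C) \le -1$. Put
  $W' := W-C$. In the exact sequence
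  \begin{equation*}
    0 \to E \otimes \OO_C(-W') \to E_{|W} \to E_{|W'} \to 0,
  \end{equation*}
  the first term is a sum of line bundles of degree $-(W,C)-2 \ge -1$ on
  $C$, so its $H^1$ vanishes. Hence both claims for $W$ follow from those
  for $W'$.
\end{proof}

\begin{proposition}\label{prop:vector_descent}
  A vector bundle $E$ over $\tS$ that is trivial on every $(-2)$-curve is
  the pullback of a vector bundle over $S$.
\end{proposition}

\begin{proof}
  Since $\phi_*\OO_\tS = \OO_S$, it suffices to show that each $x \in S$
  has an affine neighborhood $V$ such that $E$ is trivial on
  $X := \phi^{-1}(V)$. We may assume that the scheme-theoretic fiber $F$
  over $x$ is a curve. Then $F$ is a closed subscheme of an effective
  divisor $W$ on $\tS_k$ with the same support. By Lemma~\ref{lem:peel},
  $H^1(F,E) = 0$, and $H^0(F,E) \to H^0(D,E)$ is onto for some
  $(-2)$-curve $D \subset F$.

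  The fibers of $\phi$ have dimension at most $1$, so $H^1(X,-)$ is right
  exact on coherent sheaves \cite[Corollary~III.11.2]{Hartshorne}.
  Generators of the ideal $\frakn \subset \OO(V)$ of $x$ give an exact
  sequence $E^s \to E \to E_{|F} \to 0$ on $X$. Therefore,
  \begin{equation*}
    H^1(X,E)/\frakn H^1(X,E) = H^1(F,E) = 0.
  \end{equation*}
  By Nakayama's lemma, $H^1(X,E) = 0$ after shrinking $V$. Then also
  $H^1(X,\frakn E) = 0$, because $\frakn E$ is a quotient of $E^s$. So
  $H^0(X,E) \to H^0(F,E)$ is onto.

  We can thus extend a trivialization of $E_{|D}$ to a map
  $\OO_X^n \to E_{|X}$. On each component of $F$, its determinant is a
  section of a trivial line bundle, and so vanishes everywhere or
  nowhere. As $F$ is connected, the determinant has no zero on $F$. As
  $\phi$ is proper, it has no zero on $X$ after shrinking $V$ again.
\end{proof}

\section{Lifts of universal torsors}\label{sec:lifts}

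Let $G$ be the split reductive group over $R$ whose maximal torus $T$ has
character group $\Lambda$, with roots $\Phi$ and with coroots given by
$\langle \alpha^\vee,\lambda \rangle = -(\alpha,\lambda)$. Let
$B = U \rtimes T$ be the Borel subgroup given by $\Phi^+$. We denote the
Lie algebras of these groups by $\frakg$, $\frakt$, $\frakb$ and
$\fraku$. The following reduction to vector bundles is that of Friedman
and Morgan \cite[Lemma~3.4]{FM}.

\begin{lemma}\label{lem:descent}
  A $G$-torsor $\G$ over $\tS$ that is trivial on every $(-2)$-curve is
  the pullback of a $G$-torsor over $S$. Two $G$-torsors over $S$ with
  isomorphic pullbacks are isomorphic.
\end{lemma}

\begin{proof}
  Since $\phi_*\OO_\tS = \OO_S$, every $S$-morphism from $\tS$ to a
  scheme that is affine over $S$ factors through $S$. Applied to the
  scheme of isomorphisms between two torsors, this gives the second
  claim.

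  Choose a closed embedding $G \subset \GL_n$. The quotient of $\GL_n$ by
  a reductive subgroup scheme is affine
  \cite[Theorems~9.4.1 and 9.7.5]{Alper}. By
  Proposition~\ref{prop:vector_descent},
  $\G \times^G \GL_n \cong \phi^*P$ for a $\GL_n$-torsor $P$ over $S$.
  The reduction $\G$ of $\phi^*P$ corresponds to an $S$-morphism
  $\tS \to P/G$. As $P/G$ is affine over $S$, this morphism comes from a
  section of $P/G$, that is, from a reduction of $P$ to $G$.
\end{proof}

For $n \ne 0$, let $\frakg_n$ be the sum of the root spaces
$\frakg_\alpha$ of height $n$. As a scheme with $T$-action, $U$ is the
product, in any fixed order, of the root groups
$U_\alpha \cong \frakg_\alpha$ for $\alpha \in \Phi^+$. Those of height
at least $n$ form a subgroup $U_{\ge n}$, and
$U_{\ge n}/U_{\ge n+1} = \frakg_n$. By Chevalley's commutator formula,
$ghg^{-1}h^{-1} \in U_{\ge m+n}$ for $g \in U_{\ge m}$ and
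$h \in U_{\ge n}$, and the induced pairing
$\frakg_m \times \frakg_n \to \frakg_{m+n}$ is the Lie bracket.

Fix a universal torsor $\T$ over $\tS$. This means that $\T$ is a
$T$-torsor whose associated line bundle for each character
$\lambda \in \Lambda$ has class $\lambda$. Twisting by $\T$ gives group
schemes $\U := \T \times^T U$ and $\U_{\ge n} := \T \times^T U_{\ge n}$
over $\tS$. The quotient
\begin{equation*}
  \LL_n := \U_{\ge n}/\U_{\ge n+1}
  = \bigoplus_{\alpha \text{ of height } n} L_\alpha
\end{equation*}
is central in $\U/\U_{\ge n+1}$. Multiplying root groups gives a morphism
of schemes $\exp : \LL_n \to \U_{\ge n}$ that splits the projection and
sends $0$ to $1$.

A \emph{lift} of $\T$ is a $B$-torsor $\B$ together with an isomorphism
$\B/U \cong \T$. Lifts are forms of the split lift $\T \times^T B$, whose
sheaf of automorphisms is $\U$. As $\U$ is filtered by vector bundles,
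its torsors over affine schemes are trivial. So lifts are described by
\v{C}ech cocycles $u = (u_{ij})$ in $\U$ for a fixed finite affine cover
of $\tS$, up to the equivalence $u_{ij} \sim g_i u_{ij} g_j^{-1}$. The
same holds over $\tS_A$ and over each $(-2)$-curve.

The image of $u$ in $\LL_1$ defines the class
\begin{equation*}
  c(\B) = (c_\alpha(\B))_{\alpha \in \Delta} \in H^1(\LL_1)
  = \bigoplus_{\alpha \in \Delta} H^1(L_\alpha).
\end{equation*}
For a local $R$-algebra $A$ with residue field $k$, we call a lift over
$\tS_A$ \emph{regular} if every $c_\alpha$ has nonzero restriction to
$\tS_k$. All our comparisons of lifts use the following step.

\begin{lemma}\label{lem:step}
  Let $u$ and $u'$ be cocycles that agree modulo $\U_{\ge n}$. Then the
  images of $u'_{ij}u_{ij}^{-1}$ form a cocycle $\delta(u,u')$ in
  $\LL_n$. If $\delta(u,u')_{ij} = w_i-w_j$, then the cocycle
  $\exp(w_i)u_{ij}\exp(w_j)^{-1}$ agrees with $u'$ modulo
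  $\U_{\ge n+1}$.
\end{lemma}

\begin{proof}
  Both claims hold because $\LL_n$ is central in $\U/\U_{\ge n+1}$.
\end{proof}

The next criterion appears in \cite[Theorem~1]{CL} over $\CC$, and in
\cite{DH} for families.

\begin{proposition}\label{prop:criterion}
  Let $\B$ be a lift of $\T$ over $\tS$. Then $\G = \B \times^B G$
  descends to $S$ if and only if $\B$ is regular.
\end{proposition}

\begin{proof}
  Let $\alpha \in \Delta$ and $D := D_\alpha$. For a positive root
  $\beta \ne \alpha$, we have $(\beta,\alpha) \ge -1$, and hence
  $H^1(D,L_\beta) = 0$. By Lemma~\ref{lem:step}, a lift of $\T_{|D}$ is
  therefore determined by its class $c_\alpha \in H^1(D,L_\alpha)$.

  Consider the homomorphism $\SL_2 \to G$ that is $\alpha^\vee$ on the
  diagonal torus and identifies the upper unipotent subgroup with
  $U_\alpha$. Since $L_\lambda$ has degree
  $-\langle \alpha^\vee,\lambda \rangle$ on $D$, we have
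  $\T_{|D} \cong \alpha^\vee_*\OO_D(-1)$. So each extension
  \begin{equation}\label{eq:euler}
    0 \to \OO_D(-1) \to E \to \OO_D(1) \to 0,
  \end{equation}
  viewed as a torsor under the upper triangular subgroup of $\SL_2$,
  induces a lift of $\T_{|D}$. Its class $c_\alpha$ is the extension
  class in $H^1(D,\OO_D(-2)) \cong H^1(D,L_\alpha)$. Consequently,
  $\B_{|D}$ is induced by the extension with class $c_\alpha(\B)_{|D}$.
  By Lemma~\ref{lem:cohomology}(ii), this class vanishes if and only if
  $c_\alpha(\B)$ vanishes on $\tS_k$.

  If it does not vanish, then \eqref{eq:euler} is the Euler sequence up
  to a scalar. Then $E$ is trivial, and so is $\G_{|D}$. Hence $\G$
  descends for regular $\B$, by Lemma~\ref{lem:descent}. If it vanishes,
  then $\G_{|D}$ is induced by $\T_{|D}$, so $\ad(\G)_{|D}$ has the
  direct summand $L_{\alpha|D} \cong \OO_D(-2)$. In this case, $\ad(\G)$
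  is not a pullback from $S$.
\end{proof}

\begin{proposition}\label{prop:existence}
  The universal torsor $\T$ has a regular lift over $\tS$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:cohomology}(i) and \eqref{eq:nakayama}, we have
  $H^2(\tS,\LL_n) = 0$ for all $n \ge 1$, and
  $H^1(\tS,\LL_1) \to H^1(\tS_k,\LL_1)$ is onto. By
  Lemma~\ref{lem:cohomology}(ii), we can thus choose a class in
  $H^1(\tS,\LL_1)$ all of whose components are nonzero on $\tS_k$. It
  comes from a cocycle in $\U$, because the obstruction to lifting a
  cocycle from $\U/\U_{\ge n}$ to $\U/\U_{\ge n+1}$ lies in
  $H^2(\tS,\LL_n)$.
\end{proof}

\section{Uniqueness and rigidity in very good characteristic}
\label{sec:unique}

From now on, the characteristic of $k$ is \emph{very good} for $\Phi$.
This means that it is $0$ or a prime $p$ that satisfies the following
condition for each irreducible component of $\Phi$:
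\begin{equation*}
  \mathbf A_r:\ p \nmid r+1, \qquad \mathbf D_r:\ p \ne 2, \qquad
  \mathbf E_6, \mathbf E_7:\ p > 3, \qquad \mathbf E_8:\ p > 5.
\end{equation*}
In particular, the Cartan matrix is invertible over $k$.

The following statement about Lie algebras is due to Springer
\cite[Proposition~2.2 and Theorem~2.6]{Springer}; see also
\cite[\S 3.1]{Riche}. We give a direct proof, based on the cyclic element
that Kostant \cite{Kostant} introduced over $\CC$.

\begin{lemma}\label{lem:springer}
  Consider $\frakg$ over $k$, and let
  $e = \sum_{\alpha \in \Delta} e_\alpha$ with
  $0 \ne e_\alpha \in \frakg_\alpha$. Then
  $[\frakg_{n-1},e] = \frakg_n$ for all $n \ge 2$.
\end{lemma}

\begin{proof}
  The claim involves only $\fraku$. So we may assume that $k$ is
  algebraically closed, and that $G$ is simply connected with $\Phi$
  irreducible of rank $r \ge 2$. The highest root $\theta$ has height
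  $h-1$, where the Coxeter number $h$ is $r+1$, $2r-2$, $12$, $18$, $30$
  for $\mathbf A_r$, $\mathbf D_r$, $\mathbf E_6$, $\mathbf E_7$,
  $\mathbf E_8$, respectively.

  We may assume that $h \ne 0$ in $k$. Indeed, this can fail only for
  $\mathbf D_r$, and then it holds for $\mathbf D_{r+1}$. The claim for
  $\mathbf D_{r+1}$ implies that for $\mathbf D_r$, on dividing $\fraku$
  by the ideal spanned by the root spaces that involve the additional
  simple root.

  Let $\rho$ be the standard representation in type $\mathbf A_r$, and
  the adjoint representation otherwise. The invariant form
  $\kappa(y,z) := \tr(\rho(y)\rho(z))$ on $\frakg$ is nondegenerate. In
  type $\mathbf A_r$, this holds because $r+1 \ne 0$ in $k$. Otherwise it
  holds because the Killing form is $2h$ times a form whose discriminant
  in a Chevalley basis is, up to sign, the determinant of the Cartan
  matrix (see \cite[I.4.8]{SS}).

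  Put $\tDelta := \Delta \cup \{-\theta\}$, choose
  $0 \ne e_{-\theta} \in \frakg_{-\theta}$, and let $\frakz$ be the
  centralizer in $\frakg$ of
  \begin{equation*}
    x := e+e_{-\theta} = \sum_{\alpha \in \tDelta} e_\alpha.
  \end{equation*}
  We grade $\frakg$ by height modulo $h$. The part of degree $0$ is
  $\frakt$, and $x$ has degree $1$, so $\frakz$ is a graded subalgebra.
  We have $\frakz \cap \frakt = 0$ since the Cartan matrix is invertible.
  We claim that
  \begin{equation}\label{eq:claim}
    \text{every homogeneous nilpotent $y \in \frakz$ lies in
      $\frakz^\perp = [\frakg,x]$.}
  \end{equation}
  Indeed, let $z \in \frakz$ be homogeneous. If $\deg y+\deg z \ne 0$,
  then $\kappa(y,z) = 0$ by $T$-invariance. Otherwise
  $[y,z] \in \frakz \cap \frakt = 0$, so $\rho(y)\rho(z)$ is nilpotent,
  and again $\kappa(y,z) = 0$.

  Next we show that $x$ is semisimple. Since $k$ contains a primitive
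  $h$-th root of unity, our grading is the eigenspace decomposition of
  $\Ad(\tau)$ for some $\tau \in T(k)$. So the nilpotent part
  $x' \in \frakz$ in the Jordan decomposition of $x$ also has degree $1$.
  By \eqref{eq:claim}, $x' = [t,x]$ for some $t \in \frakt$. Hence
  \begin{equation*}
    0 = [x',x] = \sum_{\{\alpha,\beta\}}
    (\alpha(t)-\beta(t))\,[e_\alpha,e_\beta],
  \end{equation*}
  with the sum over the edges of the extended Dynkin diagram on
  $\tDelta$. These brackets are nonzero and lie in distinct root spaces.
  As the diagram is connected, all $\alpha \in \tDelta$ take the same
  value $a$ on $t$. Now $-a = \theta(t) = (h-1)a$ forces $a = 0$, and so
  $x' = 0$.

  As $x$ is semisimple, $\frakz \cap [\frakg,x] = 0$. By
  \eqref{eq:claim}, $\frakz$ therefore has no nonzero homogeneous
  nilpotent element.

  Finally, $\kappa$ identifies $\frakg_{-m}$ with the dual of $\frakg_m$.
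  If $y \in \frakg_{-n}$ is orthogonal to $[\frakg_{n-1},e]$, then
  $[e,y] = 0$ by invariance of $\kappa$. Also $[e_{-\theta},y] = 0$,
  since $-\theta$ is the lowest root. So $y$ is a homogeneous nilpotent
  element of $\frakz$, and $y = 0$.
\end{proof}

\begin{proposition}\label{prop:special}
  Let $A = k$ or $A = k[\epsilon]/(\epsilon^2)$. Two regular lifts over
  $\tS_A$ with the same class $c$ are isomorphic.
\end{proposition}

\begin{proof}
  The group $\U$ is a product over the irreducible components of $\Phi$.
  We treat one factor at a time, so let $\Phi$ be irreducible with
  highest root $\theta$.

  The torus $T$ acts on $U$ through $\Gm^\Delta$, and the induced
  $\Gm^\Delta$-torsor over $\tS_k$ is given by the line bundles
  $\OO(D_\alpha)$ for $\alpha \in \Delta$. Their sections $1$ trivialize
  it away from the $(-2)$-curves. In this trivialization, sections of
  $\U$ become rational maps to $U$, multiplied pointwise, whose
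  $\alpha$-coordinate lies in $\frakg_\alpha \otimes \OO(D_\alpha)$ for
  each $\alpha \in \Phi^+$. This has two consequences over $\tS_A$.

  First, each constant $g \in U(A)$ is a global section of $\U$, because
  all $D_\alpha$ are effective. Second, $\LL_n$ is a subsheaf of
  $\frakg_n \otimes \OO(D_\theta)$. By Lemma~\ref{lem:cohomology}(ii) and
  (iii), $H^1(\tS_k,\OO(D_\theta))$ is a line, and a choice of generator
  yields identifications
  \begin{equation}\label{eq:H1_is_g}
    H^1(\tS_A,\LL_n) = \frakg_n \otimes A
  \end{equation}
  for all $n \ge 1$ at once. For $y \in \frakg_{n-1} \otimes A$, the map
  $[y,-] : \LL_1 \to \LL_n$ is the restriction of $\ad(y) \otimes \id$.
  So it induces $\ad(y)$ on the groups \eqref{eq:H1_is_g}.

  Let $u$ and $u'$ be cocycles for the two lifts, with common class
  $c \in \frakg_1 \otimes A$. By Lemma~\ref{lem:step}, we can make them
  agree modulo $\U_{\ge 2}$. Suppose that they agree modulo $\U_{\ge n}$
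  for some $n \ge 2$. By regularity, Lemma~\ref{lem:springer} applies to
  the image of $c$ over $k$. Using Nakayama's lemma, we can thus write
  the class of $\delta(u,u')$ as $[y,c]$ with
  $y \in \frakg_{n-1} \otimes A$.

  Lift $y$ to $g \in U_{\ge n-1}(A)$, and put $v_{ij} := gu_{ij}g^{-1}$.
  The cocycle $v$ is equivalent to $u$. By the commutator formula, it
  agrees with $u$ modulo $\U_{\ge n}$, and $\delta(u,v)$ has class
  $[y,c]$. Hence $\delta(v,u') = \delta(u,u')-\delta(u,v)$ is a
  coboundary. By Lemma~\ref{lem:step}, $u$ is equivalent to a cocycle
  that agrees with $u'$ modulo $\U_{\ge n+1}$. We conclude by induction
  on $n$.
\end{proof}

For an $R$-algebra $A$, each point $(s_\alpha) \in (A^\times)^\Delta$ of
the adjoint torus acts on $G_A$ by an automorphism $\sigma$. It is the
identity on $T$, and it multiplies $\frakg_\alpha$ by $s_\alpha$ for
$\alpha \in \Delta$. So if $\B$ is a lift over $\tS_A$, then $\sigma_*\B$
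is a lift with
\begin{equation}\label{eq:scaling}
  c_\alpha(\sigma_*\B) = s_\alpha c_\alpha(\B).
\end{equation}
If $s_\alpha = \alpha(t)$ for some $t \in T(A)$ and all
$\alpha \in \Delta$, then $\sigma$ is an inner automorphism of $B_A$. In
that case, $\sigma_*\B \cong \B$ as $B$-torsors, though not necessarily
as lifts.

We use two standard facts on a $B$-torsor $\B$ over $\tS$ (see
\cite[VII.2.4]{Illusie}). The group $H^1(\tS_k,\ad(\B))$ classifies the
first order deformations of $\B_k$. It also contains the obstruction to
extending an isomorphism between $\B$ and another $B$-torsor from
$\tS_{R/\pi^m}$ to $\tS_{R/\pi^{m+1}}$.

\begin{cor}\label{cor:rigid}
  Let $\B$ be a regular lift over $\tS$, and let
  $\G = \B \times^B G \cong \phi^*\G'$. Then $H^1(\tS_k,\ad(\B)) = 0$,
  and $\B$, $\G$ and $\G'$ are infinitesimally rigid.
\end{cor}

\begin{proof}
  Let $A = k[\epsilon]/(\epsilon^2)$. We compare an arbitrary deformation
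  $\B_\epsilon$ of $\B_k$ over $\tS_A$ with the constant deformation
  $\B_A$. Since $H^1(\tS_k,\OO) = 0$, the isomorphism
  $\B_k/U \cong \T_k$ extends to $\B_\epsilon/U \cong \T_A$. So
  $\B_\epsilon$ is a regular lift. As $H^1(\tS_k,L_\alpha)$ is a line, we
  have $c_\alpha(\B_\epsilon) = s_\alpha c_\alpha(\B_A)$ with
  $s_\alpha \in 1+\epsilon k$. As the Cartan matrix is invertible over
  $k$, some $t \in T(A)$ satisfies $\alpha(t) = s_\alpha$ for all
  $\alpha \in \Delta$.

  Now \eqref{eq:scaling} and Proposition~\ref{prop:special} give an
  isomorphism of $B$-torsors $\B_\epsilon \cong \sigma_*\B_A \cong \B_A$.
  We can arrange that it is the identity modulo $\epsilon$, because every
  automorphism of $\B_k$ extends to $\B_A$. Hence
  $H^1(\tS_k,\ad(\B)) = 0$.

  The bundle $\ad(\G)/\ad(\B) = \B \times^B (\frakg/\frakb)$ is an
  iterated extension of the $L_{-\alpha}$ for $\alpha \in \Phi^+$. So
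  $H^1(\tS_k,\ad(\G)) = 0$ by Lemma~\ref{lem:cohomology}(i). By
  \eqref{eq:nakayama}, both vanishing statements hold over $\tS$.
  Finally, $\phi_*\ad(\G) = \ad(\G')$, so $H^1(S,\ad(\G'))$ injects into
  $H^1(\tS,\ad(\G))$ by the Leray spectral sequence.
\end{proof}

\begin{lemma}\label{lem:determinacy}
  There is an integer $m \ge 1$ such that two lifts of $\T$ over $\tS$
  are isomorphic as soon as they are isomorphic as lifts over
  $\tS_{R/\pi^m}$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:cohomology}(i), the finitely generated $R$-modules
  $H^1(\tS,\LL_n)$ are torsion. Choose $a,N \ge 1$ such that $\pi^a$
  kills all of them and $U_{\ge N+1} = 1$. Put $m := aN$.

  As a scheme, $\U$ is a vector bundle, so its sections modulo $\pi^m$
  lift over affine open sets. Two lifts as in the statement are therefore
  given by cocycles $u$ and $u'$ that agree modulo $\pi^m$.

  Suppose that $u$ and $u'$ agree modulo $\U_{\ge n}$, and also modulo
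  $\pi^{a+b}$ for some $b \ge 0$. Then $\delta(u,u') = \pi^{a+b}z$, where
  $z$ is a cocycle since $\LL_n$ has no $\pi$-torsion. Write
  $\pi^a z_{ij} = w_i-w_j$, and apply Lemma~\ref{lem:step} to the cochain
  $(\pi^b w_i)$. The modified $u$ agrees with $u'$ modulo
  $\U_{\ge n+1}$, and also modulo $\pi^b$. Starting from $n = 1$, we
  reach $u = u'$ after $N$ such steps.
\end{proof}

\begin{proposition}\label{prop:unique}
  Let $\B$ and $\Bbar$ be regular lifts over $\tS$. Then
  $\Bbar \cong \sigma_*\B$ as $B$-torsors, for some automorphism $\sigma$
  of $G$ with $\sigma_{|T} = \id_T$.
\end{proposition}

\begin{proof}
  By \eqref{eq:scaling} and Lemma~\ref{lem:cohomology}(ii), we can
  replace $\B$ by some $\sigma_*\B$ such that $c(\B)$ and $c(\Bbar)$
  agree on $\tS_k$. Then $\B_k \cong \Bbar_k$ by
  Proposition~\ref{prop:special}. Take $m$ as in
  Lemma~\ref{lem:determinacy}. Since $H^1(\tS_k,\ad(\B)) = 0$, this
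  isomorphism extends to an isomorphism $\psi$ of $B$-torsors over
  $\tS_{R/\pi^m}$.

  The automorphism that $\psi$ induces on $\T_{R/\pi^m}$ is a point of
  $T(R/\pi^m)$, and so it lifts to some $t \in T(R)$. Compose the
  isomorphism $\Bbar/U \cong \T$ with $t^{-1}$. This does not change the
  $B$-torsor $\Bbar$, and it turns $\psi$ into an isomorphism of lifts.
  Lemma~\ref{lem:determinacy} now gives $\B \cong \Bbar$.
\end{proof}

We can now deduce the theorem stated in the introduction. By
Proposition~\ref{prop:criterion}, the lifts that occur in it are exactly
the regular ones. So part (i) is Proposition~\ref{prop:existence}, and
part (ii) is Corollary~\ref{cor:rigid}. In part (iii),
Proposition~\ref{prop:unique} gives $\Bbar \cong \sigma_*\B$. This
implies $\Gbar \cong \sigma_*\G$, and then $\Gbar' \cong \sigma_*\G'$ by
Lemma~\ref{lem:descent}.

\begin{remark}\label{rem:sigma}
  The automorphism $\sigma$ is needed in general. Let $\tS_k$ be the
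  blow-up of $\PP^2_k$ in the six intersection points of four general
  lines, so that $\Phi$ has type $4\mathbf A_1$. The sum of the four
  simple roots is divisible by $2$ in $\Lambda$. If two lifts are
  isomorphic as $B$-torsors, then their classes $c_\alpha$ differ by the
  factors $\alpha(t)$ for some $t \in T(R)$, and the product of these
  factors is a square. Hence $\sigma_*\B \not\cong \B$ for regular $\B$
  whenever $\prod_\alpha s_\alpha$ is not a square in $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alper}
J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group
schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem{Artin}
M.~Artin, \emph{Some numerical criteria for contractability of curves on
algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{CL}
Y.~Chen and N.~C. Leung, \emph{ADE bundles over surfaces with ADE
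singularities}, Int. Math. Res. Not. (2014), 4049--4084;
arXiv:1209.4979.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les
vari\'et\'es rationnelles. II}, Duke Math. J. \textbf{54} (1987),
375--492.

\bibitem{Demazure}
M.~Demazure, \emph{Surfaces de Del Pezzo}, in: S\'eminaire sur les
Singularit\'es des Surfaces, Lecture Notes in Math. 777, Springer, 1980,
21--69.

\bibitem{DH}
U.~Derenthal and N.~Hoffmann, \emph{Degeneration of torsors over families
of del Pezzo surfaces}, Math. Nachr. \textbf{293} (2020), 2306--2334;
arXiv:1601.00685.

\bibitem{DH2}
U.~Derenthal and N.~Hoffmann, \emph{$G$-torsors and universal torsors
over nonsplit del Pezzo surfaces}, arXiv:2109.08137.

\bibitem{FM}
R.~Friedman and J.~W. Morgan, \emph{Exceptional groups and del Pezzo
surfaces}, in: Symposium in Honor of C.~H. Clemens, Contemp. Math. 312,
Amer. Math. Soc., 2002, 101--116; arXiv:math/0009155.

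\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52,
Springer, 1977.

\bibitem{Illusie}
L.~Illusie, \emph{Complexe cotangent et d\'eformations. II}, Lecture
Notes in Math. 283, Springer, 1972.

\bibitem{Kostant}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti
numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81}
(1959), 973--1032.

\bibitem{Manin}
Yu.~I. Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem{Riche}
S.~Riche, \emph{Kostant section, universal centralizer, and a modular
derived Satake equivalence}, Math. Z. \textbf{286} (2017), 223--261.

\bibitem{Springer}
T.~A. Springer, \emph{Some arithmetical results on semi-simple Lie
algebras}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966),
115--141.

\bibitem{SS}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on
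Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131,
Springer, 1970, 167--266.

\end{thebibliography}

\end{document}
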